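\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Global well-posedness, causality and stability for the nonlinear
relativistic Fokker--Planck equation in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Calogero's Lorentz invariant Fokker--Planck equation, which
conserves particle number, energy and momentum, in three space
dimensions and without symmetry assumptions. We construct global weak
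solutions for locally bounded data of arbitrary size with polynomial
decay in momentum. Vacuum is allowed. For lower semicontinuous data,
every weak solution is classical and strictly positive inside the
future of the initial support, and vanishes outside it. In the absence
of initial vacuum the solution is unique, even for discontinuous data,
and its value at an event is determined by the data in the past light
cone. Finally, although the equation has no $H$-theorem of the usual
form, we prove that all equilibria below a fixed temperature are
nonlinearly asymptotically stable in every inertial frame.
\end{abstract}

%===========================================================
\section{Introduction}
%===========================================================

In~\cite{C1}, Calogero proposed a Lorentz invariant kinetic diffusion
equation whose particle current and energy-momentum tensor are
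divergence free. In~\cite{C2} he proved global existence, uniqueness
and regularity of its spatially homogeneous solutions. In this paper we
treat the full equation in Minkowski space. We address the three basic
requirements on a relativistic theory of dissipation: the Cauchy problem
should be well posed, signals should not travel faster than light, and
equilibria should be stable for all inertial observers. These properties
do not follow from Lorentz invariance and the conservation laws. For
instance, Eckart's fluid theory, which also uses the particle current to
define the local rest frame, has unstable equilibria~\cite{HL}.

The equation for the particle density $f=f(t,x,p)\geq0$, $x,p\in\R^3$, is
\begin{equation}\label{main}
\partial_tf+v\cdot\nabla_xf
=\Phi_f\nabla_p\cdot(D\nabla_pf)+\nabla_p\cdot(V_{j_f}f).
\end{equation}
The particle mass and the speed of light are set to one, $\mu>0$ is a
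constant, and, for $|a|<1$,
\[
z=\sqrt{1+|p|^2},\quad v=\frac pz,\quad D=\frac{I+p\otimes p}{z},\quad
\beta_a=z-a\cdot p,\quad V_a=\frac\mu z\Big(p-\frac a{\beta_a}\Big).
\]
The nonlinear coefficients are the functions of $(t,x)$ given by
\begin{equation}\label{coeff}
\rho_f=\int f\,dp,\qquad
j_f=\frac1{\rho_f}\int vf\,dp,\qquad
\Phi_f=\frac\mu3\Big[1-\frac1{\rho_f}\int\frac{f}{z\beta_{j_f}}\,dp\Big].
\end{equation}
Where $\rho_f=0$ we put $j_f=0$ and $\Phi_f=0$. The coefficients are
homogeneous of degree zero in $f$. They are therefore singular at
vacuum, and they do not become small when $f$ is small.

A measurable function $f_0\geq0$ is called \emph{admissible} if, for some
$k>4$,
\begin{equation}\label{adm}
z^kf_0\in L^\infty(B_R\times\R^3)\qquad\text{for every }R>0.
\end{equation}
The exponent $4$ is the threshold for finite energy density. Nothing is
assumed as $|x|\to\infty$. Let $S_0$ be the support of $\rho_{f_0}$, and
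define the initial matter region as the open set
\[
\Omega_0=\{x_0:\ f_0\geq\delta\text{ a.e.\ on }B_\delta(x_0)\times B_\delta(p_0)
\text{ for some }\delta>0,\ p_0\in\R^3\}.
\]
The chronological future and the future domain of dependence of a set
$A\subset\R^3$ are
\[
I^+(A)=\{(t,x):\dist(x,A)<t\},\qquad
\mathcal D^+(A)=\{(t,x):t>0,\ \overline B_t(x)\subset A\}.
\]
If $f_0$ is continuous, then $\Omega_0=\{\rho_{f_0}>0\}$. If $f_0$ is lower
semicontinuous, then $\overline{\Omega_0}=S_0$, and so
$I^+(\Omega_0)=I^+(S_0)$. Weak solutions are defined in
Section~\ref{prelim}.

\begin{theorem}[Global existence]\label{thm1}
For every admissible $f_0$, equation~\eqref{main} has a global weak
solution with initial data $f_0$. It can be chosen so that $z^kf$ is
locally bounded in $(t,x)$, uniformly in $p$, for every $k$ for
which~\eqref{adm} holds. Every weak solution satisfies
\begin{equation}\label{cons}
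\partial_t\int\chi f\,dp+\nabla_x\cdot\int v\chi f\,dp=0,
\qquad \chi\in\{1,z,p_1,p_2,p_3\},
\end{equation}
and vanishes almost everywhere outside $I^+(S_0)\times\R^3$.
\end{theorem}

The construction uses a time delay in the coefficients and velocity
averaging. The next theorem shows that matter fills the whole region
which causality allows it to fill, and that no singularity ever forms
in this region.

\begin{theorem}[Regularization and strict positivity]\label{thm2}
Let $f$ be any weak solution. In $I^+(\Omega_0)\times\R^3$ one has
\[
f>0,\qquad\Phi_f>0,
\]
and the functions $f$, $\nabla_pf$, $\nabla_p^2f$,
$(\partial_t+v\cdot\nabla_x)f$, $\Phi_f$, $j_f$ are locally H\"older
continuous. If $z^kf$ is locally bounded in $(t,x)$, uniformly in $p$,
for every $k$, then $f\in C^\infty(I^+(\Omega_0)\times\R^3)$.
\end{theorem}

As in~\cite{C2}, the central issue is a lower bound for $\Phi_f$. There
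it is deduced from the constancy of energy and momentum, which has no
pointwise analogue for~\eqref{main}. We use a different mechanism.
Wherever matter is present, diffusion creates particles of arbitrarily
high energy. The drift is bounded, so it barely deflects them, whether
or not the diffusion degenerates along the way. Hence positivity is
transported along every light ray.

\begin{theorem}[Uniqueness and causality]\label{thm3}
Let $f$ and $g$ be weak solutions whose initial data coincide on
$\Omega\times\R^3$, where $\Omega\subset\Omega_0$ is open. Then $f=g$ in
$\mathcal D^+(\Omega)\times\R^3$. In particular, if $f_0$ is admissible and
$\Omega_0=\R^3$, then the Cauchy problem has exactly one weak solution,
and this solution is classical and strictly positive for all $t>0$.
\end{theorem}

No continuity of the data is required. At this level of regularity we
obtain only the bound $|\nabla_pg|^2\lesssim t^{(\alpha-3)/2}$ for a small
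$\alpha>0$, which is not integrable at $t=0$. We compensate for it by an
averaging estimate, which gains a factor $\tau^{3/2}$ in the squared
$L^2$ norm of the coefficient differences over $0<t<\tau$.

Our last result concerns the equilibria found in~\cite{C1}, namely the
positive multiples of
\begin{equation}\label{equil}
M(p)=(z-y\cdot p)^{-2\lambda},\qquad\lambda>2,\quad|y|<1.
\end{equation}
Here $y$ is the bulk velocity. In the rest frame the ratio of pressure
to energy density is $1/(2\lambda-1)$, so a lower bound on $\lambda$ is
an upper bound on the temperature. Set
\[
\|h\|_X^2=\sum_{|\nu|\leq2}\iint|\partial_x^\nu h|^2\,zM\,dp\,dx.
\]

\begin{theorem}[Stability in every inertial frame]\label{thm4}
There is an absolute constant $\lambda_0$ with the following property.
For all $\lambda\geq\lambda_0$, $|y|<1$ and $\mu>0$ there exist
$\delta,C>0$ such that, if $f_0$ is admissible, $\Omega_0=\R^3$ and
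$\|f_0/M-1\|_X\leq\delta$, then the solution satisfies
\[
\sup_{t\geq0}\|f(t)/M-1\|_X\leq C\|f_0/M-1\|_X,\qquad
\lim_{t\to\infty}\sup_x\int z\,|f(t,x,p)-M(p)|\,dp=0.
\]
The same holds on every flat torus, with $\delta$ and $C$ depending on the
torus, provided that $f_0$ and $M$ have the same total particle number,
energy and momentum.
\end{theorem}

The usual route to such a result is closed. No nontrivial functional
$\int\eta(f)\,dp$ is dissipated by the collision operator; see the remark
in Section~\ref{linop}. Accordingly, the linearized operator is not
symmetric. In the rest frame it annihilates $1,v,\log z$, whereas the
collision invariants are $z,p,1$. Multiplication by $z$ matches four of
these five functions. The fifth produces an error in the energy identity
which, at long wavelengths, is not controlled by the dissipation. We
show that its leading part is a time derivative, and we absorb the
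remainder when $\lambda\geq\lambda_0$. The estimates are uniform as
$|y|\to1$, in agreement with the principle that stability is frame
independent in causal theories~\cite{Gav}.

The closest earlier results for large data concern the Newtonian model
with collision operator $\rho_f^{\,b}\,\nabla_v\cdot(\nabla_vf+vf)$,
$0\leq b\leq1$, which conserves only the particle number. Imbert and
Mouhot~\cite{IM} proved global well-posedness for $b=1$ by combining the
H\"older estimate of~\cite{GIMV} with a Schauder estimate, and we follow
this strategy once $\Phi_f$ is known to be positive. Anceschi and
Zhu~\cite{AZ} allowed vacuum, and proved uniqueness for H\"older
continuous data without vacuum. For uniqueness at low regularity for
equations of Landau type, see~\cite{AGS,HST1}. The idea of spreading
lower bounds alternately in velocity and along trajectories comes from
Henderson, Snelson and Tarfulea~\cite{HST2}. Conditional regularity for
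the relativistic Landau equation is proved in~\cite{HSTT}. The proof of
Theorem~\ref{thm4} uses Kawashima's compensating function~\cite{Kaw} and
an energy scheme of the type introduced by Guo~\cite{Guo}.

We do not prove uniqueness outside $\mathcal D^+(\Omega_0)$ when vacuum
is present. We also have not computed $\lambda_0$, and the stability of
the equilibria with $2<\lambda<\lambda_0$ under spatially inhomogeneous
perturbations remains open.

%===========================================================
\section{Preliminaries}\label{prelim}
%===========================================================

We write $Y=\partial_t+v\cdot\nabla_x$ and $|\eta|_D^2=\eta\cdot D\bar\eta$.
The symbol $\nabla$ without a subscript is the momentum gradient. For
$0\leq\phi\leq\mu$ and $|a|<1$, let
\[
Q_{\phi,a}u=\nabla\cdot(\phi D\nabla u+V_au),\qquad
Q^*_{\phi,a}\varphi=\phi\nabla\cdot(D\nabla\varphi)-V_a\cdot\nabla\varphi,
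\]
and let $Q_f=Q_{\Phi_f,j_f}$. Throughout, $U=I^+(\Omega_0)$.

\begin{definition}[Weak solution]
A function $f\geq0$ is a weak solution of~\eqref{main} with admissible
data $f_0$ if
\begin{itemize}
\item[(i)] for some $k>4$, $z^kf\in L^\infty([0,T]\times B_R\times\R^3)$
for all $T,R>0$;
\item[(ii)] $Yf=Q_ff$ in the sense of distributions on
$(0,\infty)\times\R^6$, and $f(t)\to f_0$ in $L^1_\loc$ as $t\to0$;
\item[(iii)] $\nabla f\in L^2_\loc(U\times\R^3)$.
\end{itemize}
\end{definition}

The equation in (ii) is meaningful because $\Phi_f$ does not depend on
$p$. We always use the representative of $f$ which is weakly continuous
in time.

The eigenvalues of $D$ are $z,z^{-1},z^{-1}$, and
\begin{equation}\label{ident}
D\nabla z=p,\qquad D\nabla v_i=z^{-2}e_i,\qquad
\nabla\cdot(D\nabla p_i)=3v_i.
\end{equation}
In particular $|\nabla(\zeta\cdot v)|_D\leq|\zeta|$ for $\zeta\in\R^3$.
The matrix $zD$ is the inverse metric of the mass shell, $dp/z$ is its
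volume element, and
$\rho_f\beta_{j_f}=\int(zz'-p\cdot p')f(p')\,dp'/z'$ is a Lorentz scalar.
Together with the first identity of the next lemma, this shows
that~\eqref{main}, multiplied by $z$, is Lorentz invariant.

\begin{lemma}\label{drift}
For all $|a|<1$,
\[
V_a=\mu D\nabla\log\beta_a,\qquad z|\nabla\log\beta_a|_D^2\leq1,\qquad
|V_a|\leq\mu,\qquad0\leq\nabla\cdot V_a\leq3\mu.
\]
\end{lemma}

\begin{proof}
We compute $zD\nabla\beta_a=\beta_ap-a$. This gives the first identity and
\[
z|\nabla\beta_a|^2_D=\beta_a^2-1+|a|^2,\qquad
z\nabla\cdot(D\nabla\beta_a)=3\beta_a.
\]
The three bounds follow, since $|D\eta|^2\leq z|\eta|_D^2$ and
$z\nabla\cdot V_a=\mu(3-z|\nabla\log\beta_a|_D^2)$.
\end{proof}

Let $\chi_N=\chi_1(z/N)$ be a smooth cutoff, equal to one for $z\leq N$
and to zero for $z\geq2N$. Since
$\nabla\cdot(D\nabla F(z))=(z-z^{-1})F''+3F'$, Lemma~\ref{drift} gives,
for $m\in\R$ and uniformly in $\phi$, $a$ and $N\geq1$,
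\begin{equation}\label{weights}
|Q_{\phi,a}z^m|+|Q^*_{\phi,a}(z^m\chi_N)|\leq C_mz^m,\qquad
|Q^*_{\phi,a}(p\chi_N)|\leq C.
\end{equation}

\begin{lemma}\label{moments}
Let $zf\in L^1(\R^3)$.
\begin{itemize}
\item[(a)] If $\rho_f>0$ and $|j_f|<1$, then
$\int fQ_f^*z\,dp=0$ and $\int fQ_f^*p\,dp=0$.
\item[(b)] If $f\geq0$, then $|j_f|<1$ and $0\leq\Phi_f\leq\mu/3$. If
moreover $f\geq\delta$ on $B_\delta(p_0)$ and $\rho_f\leq A$, then
$\Phi_f\geq c$ and $|j_f|\leq1-c$, where $c=c(\delta,p_0,A,\mu)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{coeff} and
\[
Q^*_{\phi,a}z=3\phi-\mu+\frac\mu{z\beta_a},\qquad
Q^*_{\phi,a}p=(3\phi-\mu)v+\frac{\mu a}{z\beta_a}.
\]
For (b) we may assume $\rho_f>0$. By~\cite[Lemma~7]{C2},
\[
\frac{9\mu}{32\rho_f}\int|v-j_f|^2f\,dp\leq\Phi_f\leq\frac\mu3.
\]
We also have $\inf_a\int_{B_\delta(p_0)}|v-a|^2dp>0$ and
$\rho_f(1-|j_f|)\geq\int(1-|v|)f\,dp$.
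\end{proof}

%===========================================================
\section{The frozen Fokker--Planck equation}
%===========================================================

In this section $\phi$ and $a$ are measurable functions of $(t,x)$ with
$0\leq\phi\leq\mu$ and $|a|<1$. We write $Q=Q_{\phi,a}$ and study
\begin{equation}\label{frozen}
Yf=Qf.
\end{equation}

\begin{lemma}[Local energy inequality]\label{energy}
Let $O\subset(0,\infty)\times\R^3$ be open. Assume that $u$, $\nabla u$ and
$Yu-Qu$ belong to $L^2_\loc(O\times\R^3)$, and that $Yu-Qu\leq0$. Then $u$
is continuous in time with values in $L^2_\loc$, and
\begin{equation}\label{kato}
Yu_+^2+2\phi|\nabla u_+|_D^2\leq Qu_+^2+3\mu u_+^2
\end{equation}
in the sense of distributions. Suppose in addition that $O$ contains
$(0,T]\times B_R(x_0)$, where $T\leq R$, and that
$z^mu_+\in C([0,T];L^2(B_R(x_0)\times\R^3))$. Then, for $t\leq T$,
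\begin{equation}\label{cone}
\int_{B_{R-t}}\!\int z^{2m}u_+^2(t)
+2\int_0^t\!\int_{B_{R-s}}\!\int z^{2m}\phi|\nabla u_+|_D^2
\leq e^{Ct}\int_{B_R}\!\int z^{2m}u_+^2(0),
\end{equation}
where the balls are centered at $x_0$ and $C=C(m,\mu)$.
\end{lemma}

\begin{proof}
Locally, $u\in L^2_{t,x}H^1_p$ and $Yu\in L^2_{t,x}H_p^{-1}$. Mollify $u$
at scale $\delta$ in $(t,x)$ and at scale $\delta^2$ in $p$. Since $v$ is
Lipschitz, the commutator with $Y$ is $O(\delta)$ in $L^2_\loc$. As usual,
this yields the continuity in time and the chain rule
$Yu_+^2=2u_+Yu$. Now~\eqref{kato} follows from
\[
2u_+Qu=Qu_+^2-2\phi|\nabla u_+|_D^2+(\nabla\cdot V_a)u_+^2.
\]
Test~\eqref{kato} with $z^{2m}\chi_N\,\vartheta(R-t-|x-x_0|)$, where
$\vartheta$ is a nondecreasing approximation of $\one_{(0,\infty)}$ from
below. Since $|v|<1$, the last factor is nonincreasing along $Y$.
Using~\eqref{weights}, removing the cutoffs and applying Gronwall's
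inequality, we obtain~\eqref{cone}.
\end{proof}

\begin{proposition}\label{linear}
If $\inf\phi>0$ and $f_0\in L^2(\R^6)$, then~\eqref{frozen} has a solution
$f\in C([0,\infty);L^2)$ with $f(0)=f_0$ and $\nabla f\in L^2_\loc$.

Moreover, let $f\in C([0,\infty);L^2(B_R\times\R^3))$ be any solution with
$\nabla f\in L^2_\loc$. If $0\leq f(0)\leq Az^{-k}$ on $B_R\times\R^3$,
then
\begin{equation}\label{upper}
0\leq f\leq Ae^{Ct}z^{-k}\qquad\text{for }|x|<R-t,\qquad C=C(k,\mu).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{drift}, $|V_a\cdot\nabla\varphi|\leq\mu|\nabla\varphi|_D$. Hence,
after multiplication of $f$ by $e^{-\Lambda t}$ with $\Lambda$ large, the
weak formulation is coercive on test functions for the norm
$(\int\varphi^2+|\nabla\varphi|^2_D)^{1/2}$. Existence follows from the
theorem of J.-L.~Lions, as in~\cite[Appendix~A]{Degond}. For the second
statement, apply~\eqref{cone} with $m=0$ to $-f$ and to
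$f-Ae^{Ct}z^{-k}$. The latter is a subsolution by~\eqref{weights}.
\end{proof}

We now construct lower barriers. The first kind requires no lower bound
on $\phi$.

\begin{lemma}\label{barrier}
Let $R,s>0$ and $X,q\in\R^3$ be smooth functions of $t\in[t_1,t_2]$, and
set
\[
\chi=\big(R^2-|x-X|^2\big)_+^3,\qquad m=s^2-|p-q|^2,\qquad
\psi=e^{-\Lambda t}\chi\,m_+^3.
\]
Assume that $R'\leq-|v(p)-X'|$ wherever $m>0$, and that one of the
following holds:
\begin{itemize}
\item[(I)] $q'=0$ and $s'=-\mu$;
\item[(II)] $\phi\geq c>0$ on the support of $\chi$.
\end{itemize}
Then $Y\psi\leq Q\psi$ for some $\Lambda$ depending only on $s,q,\mu$ and,
in case (II), on $c$.
\end{lemma}

\begin{proof}
The condition on $R'$ gives $Y\chi\leq0$ where $m>0$. On this set $p$ is
bounded, so $6|\nabla m|_D^2\geq c_1(s^2-m)$ with $c_1>0$. Since
$\nabla\cdot V_a\geq0$,
\[
(\partial_t-Q)m^3\leq3m^2(\partial_tm-V_a\cdot\nabla m)
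+\phi\big(Cm^2-c_1m(s^2-m)\big).
\]
In case (I), $\partial_tm-V_a\cdot\nabla m\leq-2\mu s+2\mu|p-q|\leq0$. In
case (II), the same quantity is at most $C\leq C\phi/c$ on the support of
$\chi$. In both cases the right hand side is bounded by
$\phi(C'm^2-c_1s^2m)$. By Young's inequality this is at most
$\Lambda m^3$.
\end{proof}

These barriers are used as follows. Let $f\geq0$ be a locally bounded
solution of~\eqref{frozen} with $\nabla f\in L^2_\loc(U\times\R^3)$, and
suppose that the support of $\psi$ lies in $U\times\R^3$ for $t>0$. Then
$(\delta\psi-f)_+$ has compact support. Integrating~\eqref{kato}, we find
\begin{equation}\label{comparison}
\delta\psi(t_1)\leq f(t_1)\quad\Longrightarrow\quad
\delta\psi\leq f\ \text{ on }[t_1,t_2].
\end{equation}
If $t_1=0$, it suffices that $f(0)$ be attained in $L^1_\loc$.

We say that a sequence of functions is \emph{uniformly positive} at a
point if all but finitely many of them are bounded below by one positive
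constant, almost everywhere on one relative neighborhood of the point.

\begin{proposition}[Propagation of positivity]\label{positivity}
Let $f^n\geq0$ be locally bounded solutions of~\eqref{frozen} with
coefficients $(\phi^n,a^n)$, such that
$\nabla f^n\in L^2_\loc(U\times\R^3)$ and $f^n(t)\to f^n(0)$ in $L^1_\loc$
as $t\to0$. Assume that
\begin{itemize}
\item[(a)] for each $x_0\in\Omega_0$ there is $p_0$ such that $(f^n(0))$ is
uniformly positive at $(x_0,p_0)$;
\item[(b)] if $(f^n)$ is uniformly positive at $(t,x,p)\in U\times\R^3$,
then $(\phi^n)$ is uniformly positive at $(t,x)$.
\end{itemize}
Then $(f^n)$ is uniformly positive at every point of $U\times\R^3$, and
at the points $(0,x_0,p_0)$ from (a).
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of $(t,x)\in U$ such that $(f^n)$ is uniformly
positive at $(t,x,p)$ for some $p$. In each step we
apply~\eqref{comparison} with a barrier and a constant $\delta$ which do
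not depend on $n$.

\medskip\noindent
{\it Step 1. Small times.}
Let $(x_0,p_0)$ be as in (a), and let $r$ be small. Use the barrier (I)
with
\[
X=x_0,\quad R=r-t,\quad q=p_0,\quad s=r-\mu t,\qquad
0\leq t\leq r/(2+2\mu).
\]
It gives uniform positivity at $(0,x_0,p_0)$. In particular,
$(t,x_0)\in\mathcal P$ for all small $t>0$.

\medskip\noindent
{\it Step 2. All momenta.}
Let $(t_0,x_0)\in\mathcal P$, with associated momentum $p_0$. By (b), there
is $r>0$ such that $[t_0-r,t_0+r]\times\overline B_{4r}(x_0)\subset U$ and
such that, for large $n$, both $\phi^n$ and $f^n$ have a fixed positive
lower bound on this set for $|p-p_0|\leq r$. Given $p_1$, choose a smooth
path $q$ with $q(t_0-r)=p_0$ and $q=p_1$ for $t\geq t_0-r/2$. The barrier
(II) with $X=x_0$, $R=3r-(t-t_0)$ and $s=r$ gives a uniform positive lower
bound for $f^n$ on
\[
[t_0-r/2,t_0+r]\times B_r(x_0)\times B_{r/2}(p_1).
\]
The radius $r$ does not depend on $p_1$. Hence the last factor may be
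replaced by any bounded set.

\medskip\noindent
{\it Step 3. Light rays.}
Let $(t_0,x_0)$ and $r$ be as in Step 2, and let $|e|=1$ and $L>0$. Choose
$N$ so large that $|v(p)-e|\leq r/(4L)$ whenever $|p-Ne|\leq1+2\mu L$. On
$[t_0,t_0+2L]$ use the barrier (I) with
\[
X=x_0+(t-t_0)e,\quad R=r-\frac{r(t-t_0)}{4L},\quad
q=Ne,\quad s=1+\mu(t_0+2L-t).
\]
Its support lies in $U\times\R^3$, because $U$ is invariant under future
null translations. Step 2 provides the inequality at time $t_0$. We
conclude that $(t_0+L,x_0+Le)\in\mathcal P$.

\medskip\noindent
{\it Step 4. Conclusion.}
Let $(t,x)\in U$. By Step 1 there is $(t_0,x_0)\in\mathcal P$ with
$|x-x_0|<t-t_0$. A future timelike vector is a sum of two future null
vectors, so $(t,x)\in\mathcal P$ by Step 3. Step 2 completes the proof.
\end{proof}

%===========================================================
\section{Proof of Theorem~\ref{thm1}}
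%===========================================================

\subsection{Approximate solutions}

Let $f^n$ solve~\eqref{frozen} with data $f_0\one_{|x|\leq n}$ and with the
delayed coefficients
\[
\phi^n(t,x)=\frac\mu{2n}+\Phi_{f^n}(t-1/n,x),\qquad
a^n(t,x)=j_{f^n}(t-1/n,x),
\]
where $\Phi_{f^n}$ and $j_{f^n}$ are set to zero for negative times.
Proposition~\ref{linear} defines $f^n\geq0$ successively on time intervals
of length $1/n$. By~\eqref{upper} and~\eqref{cone}, on each set
$[0,T]\times B_R\times\R^3$,
\begin{equation}\label{apriori}
0\leq f^n\leq Cz^{-k},\qquad\int\phi^n|\nabla f^n|_D^2\leq C,
\end{equation}
uniformly in $n$, for every $k$ as in~\eqref{adm}.

Hypothesis (a) of Proposition~\ref{positivity} holds by the definition of
$\Omega_0$. Hypothesis (b) follows from Lemma~\ref{moments}(b)
and~\eqref{apriori}, since the delay tends to zero. Thus $(\phi^n)$ is
uniformly positive at every point of $U$. By~\eqref{apriori},
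$\nabla f^n$ is bounded in $L^2_\loc(U\times\R^3)$.

\subsection{Passage to the limit}

Along a subsequence, $f^n\rightharpoonup f$ weakly$^*$ in $L^\infty_\loc$.
The limit satisfies (i) and (iii) in the definition of a weak solution.

We use the averaging lemma of DiPerna and Lions~\cite{DL}, after the
change of variables $p\mapsto v$: if $Yf^n=\nabla\cdot F^n$, with $f^n$ and
$F^n$ bounded in $L^2_\loc$, then $\int f^n\varphi\,dp$ is relatively
compact in $L^2_\loc$ for each $\varphi\in C_c^\infty(\R^3)$. It applies
by~\eqref{apriori}. A diagonal argument and the bound $f^n\leq Cz^{-k}$
give a subsequence such that, for almost every $(t,x)$,
\[
\int f^n\varphi\,dp\to\int f\varphi\,dp
\qquad\text{for all bounded continuous }\varphi.
\]
Hence $(\Phi_{f^n},j_{f^n})\to(\Phi_f,j_f)$ almost everywhere on
$\{\rho_f>0\}$. These coefficients are bounded, and translations are
continuous in $L^1_\loc$. Therefore
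\[
\rho_f\big(|\phi^n-\Phi_f|+|a^n-j_f|\big)\to0
\]
in $L^1_\loc$, and almost everywhere along a further subsequence. For a
test function $\varphi(t,x,p)$ it follows that
\[
\int f^nQ^*_{\phi^n,a^n}\varphi\,dp\to\int fQ_f^*\varphi\,dp
\]
almost everywhere on $\{\rho_f>0\}$. The same is true on $\{\rho_f=0\}$,
because there the left hand side is $O(\rho_{f^n})$. By dominated
convergence, $Yf=Q_ff$.

The equation shows that the $f^n$ are equicontinuous in time as
distributions. Thus $f^n(t)\rightharpoonup f(t)$ for every $t$, and
$\one_{B_{R-t}}f(t)\rightharpoonup\one_{B_R}f_0$ in $L^2$ as $t\to0$.
By~\eqref{cone},
$\|\one_{B_{R-t}}f(t)\|_{L^2}^2\leq e^{Ct}\|\one_{B_R}f_0\|^2_{L^2}$, so
this convergence is strong. Hence $f$ is a weak solution.

\subsection{Conservation laws}

Let $f$ be any weak solution. Test the equation with
$\varphi(t,x)\chi\chi_N$, where $\chi$ is as in~\eqref{cons}. Since $k>4$,
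we may let $N\to\infty$ by~\eqref{weights}, and Lemma~\ref{moments}(a)
gives~\eqref{cons}. As $|j_f|\leq1$, the continuity equation implies
\[
\int_{B_{R-t}(x_0)}\rho_f(t,x)\,dx\leq\int_{B_R(x_0)}\rho_{f_0}\,dx,
\qquad0<t<R.
\]
Thus $f=0$ where $\dist(x,S_0)>t$. The set $\{\dist(x,S_0)=t\}$ has
measure zero, so the proof is complete.\qed

%===========================================================
\section{Proof of Theorem~\ref{thm2}}
%===========================================================

Let $f$ be a weak solution, and let
$\widehat U=U\cup(\{0\}\times\Omega_0)$. This set is relatively open in
$[0,\infty)\times\R^3$. By Proposition~\ref{positivity}, applied to the
constant sequence, $f$ is locally bounded away from zero in
$U\times\R^3$. By the same proposition and Lemma~\ref{moments}(b), on each
compact subset of $\widehat U$,
\begin{equation}\label{nondeg}
\rho_f\geq c,\qquad\Phi_f\geq c,\qquad|j_f|\leq\gamma<1,\qquad f\leq Cz^{-k}.
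\end{equation}
It remains to prove the regularity statements.

\subsection{Reduction to a uniformly elliptic kinetic equation}

Let $\mathcal Z_r=(-r^2,r^2)\times B_{r^3}\times B_r$. Consider a bounded
function $u(\tau,\xi,w)$, with $\nabla_wu\in L^2$, which solves
\begin{equation}\label{model}
\partial_\tau u+w\cdot\nabla_\xi u
=\nabla_w\cdot(A\nabla_wu)+B\cdot\nabla_wu+cu+s\qquad\text{in }\mathcal Z_1.
\end{equation}
Here $A$ is symmetric, $A\geq\Lambda^{-1}I$, and $|A|,|B|,|c|\leq\Lambda$.
We use two known estimates, stated with Euclidean H\"older norms.
\begin{itemize}
\item[(H)] There are $\alpha\in(0,1)$ and $C$, depending only on $\Lambda$,
such that
$\|u\|_{C^\alpha(\mathcal Z_{1/2})}\leq C(\|u\|_\infty+\|s\|_\infty)$;
see~\cite{GIMV}.
\item[(S)] If $A,\nabla_wA,B,c$ are bounded by $\Lambda$ in
$C^\vartheta(\mathcal Z_1)$, $0<\vartheta<1$, then $\nabla_wu$,
$\nabla_w^2u$ and $(\partial_\tau+w\cdot\nabla_\xi)u$ are bounded in
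$C^{\vartheta/3}(\mathcal Z_{1/2})$ by
$C(\|u\|_\infty+\|s\|_{C^\vartheta})$, with $C=C(\Lambda,\vartheta)$;
see~\cite[Theorem~3.9]{IM}.
\end{itemize}
Estimate (S) is stated in~\cite{IM} for classical solutions. It extends
to weak solutions in the standard way. One multiplies $u$ by a cutoff and
solves the resulting equation with mollified coefficients and source.
These solutions are smooth by H\"ormander's theorem~\cite{Hor}, they
converge in $L^2$ by the energy estimate, and they satisfy uniform
interior estimates, since (H) also holds with $\|u\|_{L^2}$ on the right
when $cu$ is included in the source.

We use $v$ as the momentum variable, as in~\cite{Zhu}, and then rescale
anisotropically, in the spirit of~\cite{CSS}. By~\eqref{ident},
equation~\eqref{main} becomes
$Yf=\Phi_f\,\mathsf a:\nabla_v^2f+\mathsf b\cdot\nabla_vf+\mathsf cf$, where
\[
\mathsf a=\frac{I-v\otimes v}{z^3},\qquad
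\mathsf b=\frac1{z^3}\Big(\mu\frac{v-j_f}{1-j_f\cdot v}-2\Phi_fv\Big),\qquad
\mathsf c=\frac\mu z\Big(2+\frac{1-|j_f|^2}{z^2(1-j_f\cdot v)^2}\Big).
\]
Fix $(t_0,x_0,p_0)$, write $z_0,v_0$ for the values of $z,v$ at $p_0$, and
let $S=\mathsf a(v_0)^{1/2}$. The eigenvalue of $S$ along $v_0$ is
$z_0^{-5/2}$, and the other two are $z_0^{-3/2}$. For $r\leq1/8$ define,
with $f$ regarded as a function of $(t,x,v)$,
\begin{equation}\label{rescale}
u_r(\tau,\xi,w)=f\big(t_0+r^2\tau,\ x_0+r^2\tau v_0+r^3S\xi,\ v_0+rSw\big).
\end{equation}
For $v=v_0+rSw$ one has
\begin{align*}
(z_0/z)^2&=1-2rz_0^{-1/2}v_0\cdot w-r^2z_0^2|Sw|^2,\\
S^{-1}\mathsf aS^{-1}&=(z_0/z)^3\big[I-rz_0^{-1/2}(v_0\otimes w+w\otimes v_0)
-r^2z_0^{-3}w\otimes w\big].
\end{align*}
For $|w|\leq1$, the terms containing $r$ have total size less than $1/2$
in each line. The function $u_r$ solves an equation with transport
operator $\partial_\tau+w\cdot\nabla_\xi$ and coefficients
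$\Phi_fS^{-1}\mathsf aS^{-1}$, $rS^{-1}\mathsf b$ and $r^2\mathsf c$. Since
$\|S^{-1}\|=z_0^{5/2}$, we reach the following conclusion. As long
as~\eqref{nondeg} holds, $u_r$ solves~\eqref{model} with $s=0$, where $A$
is uniformly elliptic and $A$, $B$, $c/r^2$ are smooth functions of
$(\Phi_f,j_f,w)$, with bounds independent of $p_0$ and $r$.

\subsection{Classical regularity}

The next proposition includes a bound up to $t=0$, which is needed for
uniqueness.

\begin{proposition}\label{gradient}
The functions $f,\nabla f,\nabla^2f,Yf,\Phi_f,j_f$ are locally H\"older
continuous in $U\times\R^3$. For every compact $K\subset\widehat U$ there
are $\alpha,C>0$ such that, on $K\times\R^3$,
\begin{equation}\label{gradbound}
|\nabla f|_D\leq Ct^{(\alpha-3)/4}z^{-k},\qquad|Yf|\leq Ct^{-3/2}z^{-k}.
\end{equation}
\end{proposition}

\begin{proof}
Choose compact sets $K\subset K'\subset K''\subset\widehat U$, each a
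relative neighborhood of the preceding one. For $t_0>0$ let
$r=r_0\min\{1,\sqrt{t_0}\}$. Choose $r_0\leq1/8$ so small that the
cylinders in~\eqref{rescale} with centers over $K$ lie over $K'$, and
those with centers over $K'$ lie over $K''$. On such a cylinder
$t\geq t_0/2$.

For $(t_0,x_0)\in K'$, estimate (H) gives
\begin{equation}\label{holder}
\|u_r\|_{C^\alpha(\mathcal Z_{1/2})}\leq Cz_0^{-k},
\end{equation}
and we may assume $\alpha\leq2/5$. Let $(t,x)\in K''$ and
$d=|t-t_0|+|x-x_0|$. Then
\[
|f(t,x,p_0)-f(t_0,x_0,p_0)|
\leq Cz_0^{-k}\big(z_0^{5/2}d/r^3\big)^\alpha
\leq Cz_0^{1-k}(d/r^3)^\alpha.
\]
This follows from~\eqref{holder} if $z_0^{5/2}d/r^3<1/8$, and
from~\eqref{nondeg} otherwise. Since $k>4$, we may integrate in $p_0$.
Under the bounds~\eqref{nondeg}, $\Phi_f$ and $j_f$ are Lipschitz
functions of $f(t,x,\cdot)\in L^1$. Therefore
\begin{equation}\label{coeffholder}
|\Phi_f(t,x)-\Phi_f(t_0,x_0)|+|j_f(t,x)-j_f(t_0,x_0)|\leq C(d/r^3)^\alpha.
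\end{equation}

Now let $(t_0,x_0)\in K$, and pass to the smaller scale $r'=r^{3/2}$. Since
$r'^2=r^3$, inequality~\eqref{coeffholder} shows that the coefficients of
the equation for $u_{r'}$ are uniformly bounded in $C^\alpha(\mathcal Z_1)$.
Moreover $u_{r'}(\tau,\xi,w)=u_r(r\tau,r^{3/2}\xi,r^{1/2}w)$,
so~\eqref{holder} gives
\[
\|u_{r'}-u_{r'}(0)\|_{L^\infty(\mathcal Z_1)}\leq Cr^{\alpha/2}z_0^{-k}.
\]
The function $u_{r'}-u_{r'}(0)$ solves~\eqref{model} with
$s=c\,u_{r'}(0)$, and $\|s\|_{C^\alpha}\leq Cr^3z_0^{-k}$. Estimate (S) now
gives the asserted H\"older continuity. At the center of the cylinder it
gives
\[
r'|\nabla f|_D+r'^2|Yf|
=|\nabla_wu_{r'}|+|(\partial_\tau+w\cdot\nabla_\xi)u_{r'}|
\leq Cr^{\alpha/2}z_0^{-k}.
\]
This proves~\eqref{gradbound}.
\end{proof}

\subsection{Smoothness for rapidly decaying solutions}

Assume that the last bound in~\eqref{nondeg} holds for every $k$. Fix a
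ball $O$ with closure in $U$, and let $\alpha$ be the corresponding exponent. Call a
family of functions \emph{controlled} if $z^k|u|$ is uniformly bounded on
$K\times\R^3$, for every $k$ and every compact $K\subset O$. Call it
\emph{$\vartheta$-controlled} if the same holds for
$z^k\|u\|_{C^\vartheta(K\times B_1(p))}$. For fixed $r$, the change of
variables~\eqref{rescale} distorts H\"older norms by at most a power of
$z_0$. Hence (H) and (S) have the following consequences for solutions of
$Yu=Q_fu+s$.
\begin{itemize}
\item[(a)] If $u$ and $s$ are controlled, then $u$ is $\alpha$-controlled.
\item[(b)] If in addition $s$ is $\vartheta$-controlled,
$0<\vartheta\leq\alpha$, then $\nabla u$ and $\nabla^2u$ are
$\vartheta/3$-controlled.
\end{itemize}

Let $\partial^\nu$ denote derivatives in $(t,x)$. We prove by induction on
$n$ that the functions $\nabla^i\partial^\nu f$, with $i\leq2$ and
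$|\nu|\leq n$, are $\vartheta_n$-controlled for some $\vartheta_n>0$. The
case $n=0$ follows from (a) and (b).

Assume the claim for $n$. Let $\delta_h$ be the increment of size $h$ in a
coordinate direction of $(t,x)$, and let $u_h=\delta_h\partial^\nu f$ with
$|\nu|=n$. Then $Yu_h=Q_fu_h+s_h$. Each term of $s_h$ is a product of a
derivative of order at most $n$ of a coefficient and a function
$\nabla^i\partial^{\nu'}f$ with $|\nu'|\leq n$, possibly translated, with
$\delta_h$ applied to one factor. If $\delta_h$ falls on the second
factor, then $|\nu'|<n$. The coefficients are smooth functionals of
$f(t,x,\cdot)\in L^1$, and they grow at most polynomially in $p$.
Consequently, if $0\leq\vartheta\leq1$ and $|h|^{-\vartheta}u_h$ is
controlled for all $|\nu|=n$, then so is $|h|^{-\vartheta}s_h$. By (a),
$|h|^{-\vartheta}u_h$ is then $\alpha$-controlled.

Thus the second differences of $\partial^\nu f$ are of order
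$|h|^{\vartheta+\alpha}$, and its first differences are of order
$|h|^{\min\{1,\vartheta+\alpha/2\}}$; see~\cite[Lemma~5.6]{CC}. Starting
from $\vartheta=0$, we reach $\vartheta=1$ in finitely many steps. The
derivatives of $f$ of order $n+1$ therefore exist and are
$\alpha$-controlled. It follows that $s_h/h$ is
$\min\{\alpha,\vartheta_n\}$-controlled, and (b) completes the induction.

In particular, $\Phi_f$ and $j_f$ are smooth in $U$. In the variables
$(t,x,v)$, the fields $\partial_{v_i}$, $Y$ and
$[\partial_{v_i},Y]=\partial_{x_i}$ span the tangent space, and
$\Phi_f>0$. By H\"ormander's theorem~\cite{Hor},
$f\in C^\infty(U\times\R^3)$.\qed

%===========================================================
\section{Proof of Theorem~\ref{thm3}}
%===========================================================

For a function $u$ and a vector field $G$ on $\R^6$, we write
$\|u\|_*=\|z^2u\|_{L^2}$ and $\|G\|_*=\|z^2|G|_D\|_{L^2}$.

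\subsection{Velocity averaging on short time intervals}

We follow the Fourier method of~\cite{DL}, keeping track of the length of
the time interval.

\begin{lemma}\label{averaging}
Let $z^2u\in C([0,\infty);L^2)$ and $Yu=\nabla\cdot(DG)$. Let $\varphi(p)$
satisfy $|\varphi|+|\nabla\varphi|_D\leq1$. Then, for $0<\tau\leq1$,
\[
\int_0^\tau\!\!\int\Big|\int u\varphi\,dp\Big|^2dx\,dt
\leq C\tau\|u(0)\|_*^2
+C\tau^{3/2}\Big(\sup_{t\geq0}\|u\|_*^2+\int_0^\infty\|G\|_*^2\,dt\Big).
\]
\end{lemma}

\begin{proof}
Free transport preserves $\|\cdot\|_*$, and $z^{-2}\in L^2(\R^3)$. After
subtracting the free solution, we may therefore assume that $u(0)=0$. Let
$\hat u$ and $\hat G$ be the Fourier transforms in $(t,x)$ of
$e^{-t/\tau}u\one_{t>0}$ and $e^{-t/\tau}G\one_{t>0}$, with dual variables
$(\zeta_0,\zeta)$. For $\nu\geq0$, put $\Lambda=\nu+1/\tau$ and
$\sigma=\Lambda+i(\zeta_0+\zeta\cdot v)$. Then
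$\sigma\hat u=\nu\hat u+\nabla\cdot(D\hat G)$, and so
\[
\int\hat u\varphi\,dp=\nu\int\frac{\hat u\varphi}\sigma\,dp
-\int D\hat G\cdot\nabla\frac\varphi\sigma\,dp.
\]
We have $|\nabla(\varphi/\sigma)|_D\leq\Lambda^{-1}+|\zeta||\sigma|^{-2}$.
Integrating first over spheres, and using
$\int z^{-4}|v|^{-1}dp<\infty$, we also find
\[
\int z^{-4}|\sigma|^{-l}\,dp\leq C|\zeta|^{-1}\Lambda^{1-l},\qquad l=2,4.
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\int\hat u\varphi\,dp\Big|^2
\leq\frac{C\nu^2}{|\zeta|\Lambda}\int z^4|\hat u|^2dp
+C\Big(\frac1{\Lambda^2}+\frac{|\zeta|}{\Lambda^3}\Big)\int z^4|\hat G|_D^2\,dp.
\]
Take $\nu=0$ if $|\zeta|\leq\tau^{-3/2}$, and $\nu=|\zeta|^{2/3}$ otherwise.
The first coefficient is then at most $C\tau^{1/2}$, and the second is at
most $C\tau^{3/2}$. The result follows from Plancherel's theorem and
$\int_0^\infty e^{-2t/\tau}dt\leq\tau$.
\end{proof}

\subsection{Completion of the proof}

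Fix $(T,x_0)\in\mathcal D^+(\Omega)$, and set
\[
\mathcal C=\{0\leq t\leq T,\ |x-x_0|\leq T-t\},\qquad
\mathcal C_\tau=\mathcal C\cap\{t\leq\tau\}.
\]
The bounds~\eqref{nondeg} and~\eqref{gradbound} hold on $\mathcal C$ for
both solutions. The difference $u=f-g$ satisfies $Yu=\nabla\cdot(DG)$, with
\[
G=\Phi_f\nabla u+\mu u\nabla\log\beta_{j_f}+R,\qquad
R=(\Phi_f-\Phi_g)\nabla g+\mu g\nabla\log\frac{1-j_f\cdot v}{1-j_g\cdot v}.
\]
Let $d=|\Phi_f-\Phi_g|+|j_f-j_g|$. On $\mathcal C$ we have
$|R|_D\leq Cd\,(|\nabla g|_D+g)$. Since $d$ is bounded, the
estimate~\eqref{cone} for $g$, with $m=2$, shows that
\[
\mathcal R(\tau)=\int_0^\tau\|\one_{\mathcal C}R\|_*^2\,dt<\infty.
\]
By~\eqref{gradbound}, we also have
\begin{equation}\label{Rpoint}
\int z^4|R|_D^2\,dp\leq Ct^{(\alpha-3)/2}d^2\qquad\text{on }\mathcal C.
\end{equation}

To localize the averaging lemma, we let the particles stream freely once
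they leave the cone. For $0<\varepsilon<\tau\leq T$, let $\tilde u$ solve
\[
Y\tilde u=\one_{\mathcal C_\tau}Yu=\nabla\cdot(D\one_{\mathcal C_\tau}G)
\quad(t>\varepsilon),\qquad
\tilde u(\varepsilon)=(\one_{\mathcal C}u)(\varepsilon).
\]
The source is bounded in $\|\cdot\|_*$ by~\eqref{gradbound}. Backward
characteristics starting in $\mathcal C$ remain in $\mathcal C$, so
$\tilde u=u$ on $\mathcal C_\tau\cap\{t\geq\varepsilon\}$. For $t>\tau$, the
norm $\|\tilde u\|_*$ is constant. For $\varepsilon<t<\tau$,
Lemma~\ref{drift} and $\Phi_f\geq c$ give
\begin{equation}\label{diffineq}
\frac d{dt}\|\tilde u\|_*^2
=-2\iint\one_{\mathcal C}\nabla(z^4u)\cdot DG
\leq-c\|\one_{\mathcal C}\nabla u\|_*^2+C\|\tilde u\|_*^2
+C\|\one_{\mathcal C}R\|_*^2.
\end{equation}
Hence
\begin{equation}\label{diffenergy}
\sup_{t\geq\varepsilon}\|\tilde u\|_*^2
+\int_\varepsilon^\tau\|\one_{\mathcal C}G\|_*^2\,dt
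\leq C\|\tilde u(\varepsilon)\|_*^2+C\mathcal R(\tau).
\end{equation}
The data coincide and $|u|\leq Cz^{-k}$, so
$\|\tilde u(\varepsilon)\|_*\to0$ as $\varepsilon\to0$.
Lemma~\ref{averaging} therefore yields
\begin{equation}\label{avgdiff}
\int_{\mathcal C_\tau}\Big|\int u\varphi\,dp\Big|^2dx\,dt
\leq C\tau^{3/2}\mathcal R(\tau),\qquad\tau\leq\min\{1,T\},
\end{equation}
whenever $|\varphi|+|\nabla\varphi|_D\leq1$.

Let $\varphi_a=(1-|v|^2)/(1-a\cdot v)$. By~\eqref{coeff} and~\eqref{nondeg},
\[
d\leq C\Big(\Big|\int u\,dp\Big|+\Big|\int uv\,dp\Big|
+\sup_{|a|\leq\gamma}\Big|\int u\varphi_a\,dp\Big|\Big).
\]
We bound the supremum by the $H^2(B_\gamma)$ norm in $a$. The derivatives
of $\varphi_a$ in $a$ are smooth functions of $v$ on the closed unit ball,
uniformly for $|a|\leq\gamma$, so~\eqref{avgdiff} applies to them. Thus
$\int_{\mathcal C_\tau}d^2\leq C\tau^{3/2}\mathcal R(\tau)$. Split $(0,\tau)$
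into dyadic intervals, and use~\eqref{Rpoint} and the monotonicity of
$\mathcal R$. This gives
\[
\mathcal R(\tau)\leq C\sum_{l\geq0}(2^{-l}\tau)^{(\alpha-3)/2}
(2^{-l}\tau)^{3/2}\,\mathcal R(\tau)\leq C\tau^{\alpha/2}\mathcal R(\tau).
\]
Hence $\mathcal R(\tau_0)=0$ for some $\tau_0>0$, and $u=0$ on
$\mathcal C_{\tau_0}$ by~\eqref{diffenergy}.

For $t\geq\tau_0$, inequality~\eqref{Rpoint} gives
$\|\one_{\mathcal C}R\|_*\leq C\|\one_{\mathcal C}u\|_*$. We
apply~\eqref{diffineq} with $\varepsilon=\tau_0$ and $\tau=T$. By Gronwall's
inequality, $u=0$ on $\mathcal C$.\qed

%===========================================================
\section{Proof of Theorem~\ref{thm4}}
%===========================================================

\subsection{The equation in the rest frame}

Let $(t',x',p')$ be coordinates in the rest frame of $M$, so that
$t\sqrt{1-|y|^2}=t'+y\cdot x'$. Let $\varepsilon=(2\lambda)^{-1/2}$. We take
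\[
\mu(t'+y\cdot x'),\qquad\mu x'/\varepsilon,\qquad\xi=p'/\varepsilon
\]
as new variables, and we denote the first two again by $t$ and $x$. The
surfaces of constant time are unchanged. On each of them the change of
$x$ is affine, with a fixed linear part. The particle energies in the two
frames are comparable, and $dp/z$ is invariant. The norms in the theorem
are therefore replaced by equivalent ones, and periodicity is preserved.

From now on $\nabla=\nabla_\xi$, and
\[
z=\sqrt{1+\varepsilon^2|\xi|^2},\qquad w=\frac\xi z,\qquad
D=\frac{I+\varepsilon^2\xi\otimes\xi}z,\qquad\omega=1+\varepsilon y\cdot w.
\]
By homogeneity we may normalize the equilibrium
$M\propto z^{-1/\varepsilon^2}$ to be a probability density. Set
\[
\E u=\int uM\,d\xi,\qquad\Div F=M^{-1}\nabla\cdot(MDF),\qquad
\ell=\varepsilon^{-2}(\log z-\E\log z).
\]
Write $f=M(1+h)$. In the rest frame, write
$\Phi_f=\mu\varepsilon^2(1+\Theta)$ and $j_f=\varepsilon B$, so that
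\[
B=\frac{\E[wh]}{1+\E h},\qquad
1+\Theta=\frac1{3(1+\E h)}\,
\E\Big[(1+h)\frac{|w|^2-B\cdot w}{1-\varepsilon^2B\cdot w}\Big].
\]
By Lorentz invariance and Lemma~\ref{drift}, equation~\eqref{main} becomes
\begin{equation}\label{heq}
\omega\partial_th+w\cdot\nabla_xh
=\Div\big[(1+\Theta)\nabla h-(1+h)\nabla\Psi\big],
\end{equation}
where $\Psi=\Theta\ell-\varepsilon^{-2}\log(1-\varepsilon^2B\cdot w)$. The
bulk velocity $y$ appears only in $\omega$.

\subsection{The linearized operator}\label{linop}

Since $\nabla M=-z^{-2}\xi M$, integration by parts gives
\begin{equation}\label{ibp}
\E[(|w|^2-3)u]=\E[\xi\cdot\nabla u].
\end{equation}
In particular, $\E|w|^2=3$ and $\E[(|w|^2-3)\ell]=3$. Thus the functionals
\[
n[h]=\E h,\qquad b[h]=\E[wh],\qquad\theta[h]=\tfrac13\E[(|w|^2-3)h]
\]
are dual to the functions $1,w,\ell$. Moreover, $b$ and $\theta$ are the
linearizations of $B$ and $\Theta$ at $h=0$. We decompose
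\[
h=\psi+g,\qquad\psi=n+b\cdot w+\theta\ell,\qquad\mathbf m=(n,b,\theta),
\]
so that $n[g]$, $b[g]$ and $\theta[g]$ vanish. Then~\eqref{heq} reads
\begin{equation}\label{heq2}
\omega\partial_th+w\cdot\nabla_xh=\Div(\nabla g+F),
\end{equation}
with
\begin{equation}\label{Fdef}
F=F(h)=\Theta\nabla h-h\nabla\Psi-\nabla(\Psi-\psi).
\end{equation}
For vector fields $F$ and functions $u$ of $\xi$, we use the norms
\[
|F|_1^2=\E[z|F|_D^2],\qquad|u|_V^2=\E|u|^2+|\nabla u|_1^2,
\]
and we interpret $\E[\chi\Div F]$ as $-\E[\nabla\chi\cdot DF]$.

Call $F$ \emph{conservative} if $\E[z\Div F]=0$ and $\E[\xi\Div F]=0$. The
operator $L=\Div\nabla$ is symmetric with respect to $\E$, and
\[
Lz=\varepsilon^2(3-|w|^2),\qquad L\xi=-(1-3\varepsilon^2)w.
\]
Hence $\nabla g$ is conservative. By Lemma~\ref{moments}(a), so is $F(h)$
for every $h\in V$ with $\E h^2$ small.

\medskip
{\bf Remark.} There is no smooth, nonaffine $\eta$ on $(0,\infty)$ such
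that $\int\eta'(f)Q_ff\,dp\leq0$ for all positive $f$. To see this, fix any
$\lambda>2$ and $A>0$. Take $f=AM(1+sg)$, where $g\in C_c^\infty$ satisfies
$b[g]=0$ and $\theta[g]=0$. Then $\Theta=0$ and $B=0$, so
$Q_ff=\mu AsMLg$. Letting $s\to0$ from both sides gives
$\E[gL\eta'(AM)]=0$. The radial function $L\eta'(AM)$ is therefore a
multiple of $Lz$. Smooth radial solutions of $Lu=0$ are constant, so
$\eta'(AM)$ is affine in $z$. Thus $\eta'(s)=c_0+c_1s^{-1/(2\lambda)}$. This
can hold for two values of $\lambda$ only if $\eta'$ is constant.
\medskip

In the rest of this subsection and in the next one, $\varepsilon$ is
smaller than an absolute constant, and \emph{all constants are
independent of $\varepsilon$ and $y$}. The function
$z^{-1/\varepsilon^2}$ decreases to $e^{-|\xi|^2/2}$ as
$\varepsilon\downarrow0$. Hence the moments of $M$ of any fixed order are
uniformly bounded, and dominated convergence applies to them. Also,
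\begin{equation}\label{omega}
\frac1{2z^2}\leq\omega\leq2,\qquad|\omega-1|\leq\varepsilon|\xi|,\qquad
|\nabla\omega|\leq\varepsilon.
\end{equation}

\begin{lemma}\label{coercive}
If $\E g=0$, then
$\re\E[z\bar g\Div(\nabla g+F)]\leq-c|g|_V^2+C|F|_1^2$.
\end{lemma}

\begin{proof}
Apply~\eqref{ibp} to $|u|^2$. Since
$|\xi\cdot\nabla u|^2\leq|w|^2z|\nabla u|_D^2$, we obtain
\[
\E[|w|^2|u|^2]\leq6\,\E|u|^2+4|\nabla u|_1^2.
\]
For small $\varepsilon$ we have $|w|^2\geq8$ outside $B_3$, and hence
$\E|u|^2\leq4\E[\one_{B_3}|u|^2]+2|\nabla u|_1^2$. Let $u$ be $g$ minus its
average over $B_3$. The Poincar\'e inequality on $B_3$ gives
\[
\E|g|^2\leq\E|u|^2\leq C|\nabla g|_1^2.
\]
Finally, $|\nabla z|_D^2\leq\varepsilon^2z$, so the expression in the lemma
is at most $-|\nabla g|_1^2+\varepsilon|g|_V^2+2|g|_V|F|_1$.
\end{proof}

The next lemma measures the failure of $z\ell$ to be a collision
invariant.

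\begin{lemma}\label{corrector}
There is a real radial function $\varphi$ such that
$z\ell-\varphi\in\operatorname{span}\{1,z\}$ and
\[
\E\varphi=\E[|w|^2\varphi]=0,\qquad
|\varphi|+|\nabla\varphi|\leq C\varepsilon^2(1+|\xi|)^4.
\]
For every $\psi=n+b\cdot w+\theta\ell$,
\begin{equation}\label{cancel}
\E[w\varphi\psi]=0,\qquad\E[\omega\varphi\psi]=\theta\,\E[\varphi\ell].
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_0=\varepsilon^{-2}(z\log z-z+1)$ and
$\chi_0=\varepsilon^{-2}(z-1)$. Then
$0\leq\varphi_0\leq\varepsilon^2|\xi|^4/8$ and
$|\nabla\varphi_0|\leq\varepsilon^2|\xi|^3/2$. By~\eqref{ibp},
$\E[(|w|^2-3)\chi_0]=\E[z|w|^2]\geq3$. We can therefore choose
$c_0,c_1=O(\varepsilon^2)$ so that $\varphi=\varphi_0-c_0-c_1\chi_0$ satisfies
both orthogonality conditions. The identities~\eqref{cancel} follow from
these conditions, parity and isotropy.
\end{proof}

\subsection{A Lyapunov functional}

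Fix a wave vector $\zeta\in\R^3$, and consider the linear problem
\begin{equation}\label{mode}
\omega\partial_th+i\zeta\cdot w\,h=S,\qquad S=\Div(\nabla g+F).
\end{equation}
Here $F(t)$ is a given conservative field with $|F|_1\in L^2_\loc$. After
multiplication by $z$, this is a variational parabolic problem in
$L^2(z\omega M)$. Its form is bounded on $V\cap L^2(zM)$ and satisfies
G\aa rding's inequality. It therefore has a unique solution for each datum
in $L^2(zM)$, and the energy identity holds.

\begin{proposition}\label{lyapunov}
Let $\kappa=|\zeta|/\sqrt{1+|\zeta|^2}$. There is a quadratic functional
$\mathcal H_\zeta$ such that
\[
\tfrac14\E[z\omega|h|^2]\leq\mathcal H_\zeta(h)\leq\E[z\omega|h|^2]
\]
and such that the solutions of~\eqref{mode} satisfy
\[
\frac d{dt}\mathcal H_\zeta(h)+c\big(|g|_V^2+\kappa^2|\mathbf m|^2\big)
\leq C|F|_1^2.
\]
\end{proposition}

\begin{proof}
Put $r=|g|_V+|F|_1$. Write $\zeta=|\zeta|e$ with $|e|=1$, and let
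$\tilde u=(e\cdot w)u/\omega$. For any test function $\chi$,
$|\E[\chi S]|\leq r(\E|\nabla\chi|^2)^{1/2}$. If
$|\chi|+|\nabla\chi|\leq C(1+|\xi|)^4$, we test~\eqref{mode} with
$\chi/\omega$ and use~\eqref{omega} to obtain
\begin{equation}\label{momenteq}
\frac d{dt}\E[\chi h]=-i|\zeta|\,\E[\chi\tilde h]+O(r),\qquad
|\E[\chi h]|^2\leq C\,\E[z\omega|h|^2].
\end{equation}

\medskip\noindent
{\it Step 1. The weighted energy.}
The function $z\psi-\theta\varphi$ is a linear combination of $1$, $z$ and
$\xi$, and $\nabla g+F$ is conservative. Testing with $z\bar h$ and using
Lemma~\ref{coercive}, we find
\begin{equation}\label{step1}
\frac12\frac d{dt}\E[z\omega|h|^2]
\leq-c|g|_V^2+C|F|_1^2+\re\big(\bar\theta\,\E[\varphi S]\big).
\end{equation}
The last term is $O(\varepsilon^2|\theta|r)$. This bound suffices for
$|\zeta|\geq1$. For small $\zeta$ it lacks a factor $\kappa$.

\medskip\noindent
{\it Step 2. Long waves.}
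Let $|\zeta|<1$. By~\eqref{mode} and~\eqref{cancel},
\[
\E[\varphi S]=\frac d{dt}\big(\theta\,\E[\varphi\ell]+\E[\omega\varphi g]\big)
+i\zeta\cdot\E[w\varphi g].
\]
Define
$J=\frac12\E[\varphi\ell]\,|\theta|^2+\re(\bar\theta\,\E[\omega\varphi g])$. Then
\[
\re\big(\bar\theta\,\E[\varphi S]\big)-\frac{dJ}{dt}
=\re\Big(i\bar\theta\,\zeta\cdot\E[w\varphi g]
-\frac{d\bar\theta}{dt}\,\E[\omega\varphi g]\Big).
\]
By~\eqref{momenteq}, $|d\theta/dt|\leq C(|\zeta||\mathbf m|+r)$. Set $J=0$
for $|\zeta|\geq1$. For every $\zeta$ we then have
\begin{equation}\label{step2}
\Big|\re\big(\bar\theta\,\E[\varphi S]\big)-\frac{dJ}{dt}\Big|
\leq C\varepsilon^2\big(\kappa^2|\mathbf m|^2+r^2\big),\qquad
|J|\leq C\varepsilon^2\,\E[z\omega|h|^2].
\end{equation}

\medskip\noindent
{\it Step 3. The compensating function.}
Define
\[
\pi[u]=\E\big[\big((e\cdot\xi)\xi-\tfrac13|\xi|^2e\big)u\big],\qquad
q[u]=\tfrac15\E\big[(e\cdot\xi)(|\xi|^2-5)u\big],
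\]
and
\[
K(u,u')=q[u]\,\overline{\theta[u']}+\pi[u]\cdot\overline{b[u']}
+e\cdot b[u]\,\overline{n[u']}.
\]
By~\eqref{momenteq} and $h=\psi+g$,
\[
\frac d{dt}\im K(h,h)
\leq-|\zeta|\re\big(K(\tilde\psi,\psi)-K(\psi,\tilde\psi)\big)
+C(1+|\zeta|)(|\mathbf m|+r)r.
\]
As $\varepsilon\to0$, the quadratic form in $\mathbf m$ on the right
converges, uniformly in $y$ and $e$. Its limit is obtained by taking $M$
to be the standard Gaussian, $w=\xi$, $\omega=1$ and $\ell=(|\xi|^2-3)/2$.
In that case $\pi[\psi]=0$, $q[\psi]=0$, and
\[
n[\tilde\psi]=e\cdot b,\qquad b[\tilde\psi]=(n+\theta)e,\qquad
\pi[\tilde\psi]=b+\tfrac13(e\cdot b)e,\qquad q[\tilde\psi]=\theta.
\]
The limit of $\re(K(\tilde\psi,\psi)-K(\psi,\tilde\psi))$ is thus
\[
|\theta|^2+|b|^2-\tfrac23|e\cdot b|^2+|n|^2+\re(\theta\bar n)
\geq\tfrac13|\mathbf m|^2.
\]
For small $\varepsilon$ the form is at least $\frac14|\mathbf m|^2$. Young's
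inequality now gives
\begin{equation}\label{step3}
\frac{|\zeta|}{1+|\zeta|^2}\,\frac d{dt}\im K(h,h)
\leq-\tfrac18\kappa^2|\mathbf m|^2+Cr^2.
\end{equation}

\medskip\noindent
{\it Step 4. Conclusion.}
Set
\[
\mathcal H_\zeta=\frac12\E[z\omega|h|^2]-J
+\delta_0\frac{|\zeta|}{1+|\zeta|^2}\im K(h,h).
\]
Choose first $\delta_0$ small, and then $\varepsilon^2$ small compared with
$\delta_0$. Both assertions follow
from~\eqref{momenteq}--\eqref{step3}.
\end{proof}

On a torus we need one more estimate, for the mode $\zeta=0$. For this
mode, equation~\eqref{mode} conserves $\E[\omega\chi h]$ for
$\chi\in\{1,\xi,\chi_0\}$. The measure $dp$ of the original frame is a
constant multiple of $\omega\,d\xi$, so the hypothesis of
Theorem~\ref{thm4} says that these five quantities vanish. The matrix of
the linear map $\mathbf m\mapsto(\E[\omega\chi\psi])_\chi$ converges,
uniformly in $y$, to its Gaussian value, which is invertible. Hence
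\begin{equation}\label{zeromode}
|\mathbf m|\leq C|g|_V\qquad\text{for }\zeta=0.
\end{equation}
All the restrictions on $\varepsilon$ have now been made. They define
$\lambda_0$.

\subsection{Completion of the proof}

From here on the constants may depend on $\lambda$, $y$, $\mu$ and the
torus. Let $[h]=\|\nabla_xh\|_{H^1_x(V)}$ in $\R^3$, and
$[h]=\|h\|_{H^2_x(V)}$ on a torus. Let $\|F\|$ be the $H^2_x$ norm built on
$|\cdot|_1$. We take the Fourier transform in $x$ of the linear
equation~\eqref{heq2}, multiply the inequality of
Proposition~\ref{lyapunov} by $(1+|\zeta|^2)^2$, and integrate in $\zeta$
and $t$. On a torus we sum over $\zeta$ and use~\eqref{zeromode}. For
every conservative $F$ we obtain
\begin{equation}\label{linest}
|\!|\!|h|\!|\!|^2:=\sup_{t\geq0}\|h\|_X^2+\int_0^\infty[h]^2\,dt
\leq C\|h(0)\|_X^2+C\int_0^\infty\|F\|^2\,dt.
\end{equation}

Next we estimate~\eqref{Fdef}. The functions $z|\nabla\ell|_D^2$ and
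$z|\nabla w_i|^2_D$ are bounded. The quantities $\Theta$ and $B$ are smooth
functions of $h$ near zero in $L^2(M)$, and $\nabla(\Psi-\psi)$ vanishes to
second order at $h=0$. Therefore
\[
F(h)=\mathcal A(h)h,\qquad\mathcal A(0)=0,
\]
where $\mathcal A$ is a smooth map from a neighborhood of zero in $L^2(M)$
to the bounded operators from $V$ into the space with norm $|\cdot|_1$. In
three dimensions, Sobolev's inequalities give
$\|u\|_{L^\infty_x(V)}+\|\nabla_xu\|_{L^6_x(V)}\leq C[u]$. By the product
rule, $\|\mathcal Au\|\leq C\|\mathcal A\|_{H^2_x}[u]$. By the chain rule,
$\|\mathcal A(h)-\mathcal A(h')\|_{H^2_x}\leq C\|h-h'\|_X$ for $h$ and $h'$
small in $X$. Thus
\[
\|F(h)-F(h')\|\leq C\|h-h'\|_X[h]+C\|h'\|_X[h-h'].
\]
By~\eqref{linest}, if $\|h(0)\|_X$ is small, then the solution map
of~\eqref{heq2} with source $F(h)$ is a contraction on a small ball for
the norm $|\!|\!|\cdot|\!|\!|$. Its fixed point $h\in C([0,\infty);X)$
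solves~\eqref{heq} and satisfies $|\!|\!|h|\!|\!|\leq C\|h(0)\|_X$.

In the original variables, $f=M(1+h)$ solves~\eqref{frozen} with its own
coefficients, and these are uniformly close to $(\mu/(2\lambda),y)$.
Moreover, $f\in C([0,\infty);L^2(B_R\times\R^3))$ for every $R$, and
$\nabla_pf\in L^2_\loc$. By~\eqref{upper}, $f$ is nonnegative and $z^kf$ is
locally bounded. It is therefore a weak solution, and by
Theorem~\ref{thm3} it is the only one. This proves the first estimate of
Theorem~\ref{thm4}.

Finally, let $E(t)=\|\nabla_xh\|^2_{H^1_x(L^2(\omega M))}$ in $\R^3$, and
$E(t)=\|h\|^2_{H^2_x(L^2(\omega M))}$ on a torus. Testing~\eqref{mode} with
$\bar h$ gives
\[
E+|E'|\leq C\big([h]^2+\|F(h)\|^2\big).
\]
The right hand side is integrable on $(0,\infty)$, so $E(t)\to0$. By the
Cauchy--Schwarz and Sobolev inequalities,
\[
\sup_x\E[z|h|]\leq C\sup_x(\E h^2)^{1/2}\leq CE(t)^{1/2}\longrightarrow0.
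\]
This proves Theorem~\ref{thm4}.\qed

\end{document}
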